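# A short proof for halfplane coverage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xue showed that a smallest subset of given halfplanes covering given points in the plane can be computed in $O(n^{4/3}\log^{5/3}n\,\log^{O(1)}\log n)$ time. We prove their theorem from two elementary lemmas. The lemmas reduce the problem, in $O(n\log n)$ time, to at most $5n$ queries of the form "how many points lie in both of these two halfplanes?" Standard range counting then gives the theorem. Answering the queries in batches improves the deterministic running time to $O(n^{4/3})$.

## 1. Introduction

Let $P$ be a nonempty set of points and $H$ a set of closed halfplanes in the plane, and let $n=|P|+|H|$. A *cover* is a subset of $H$ whose union contains $P$. The *halfplane coverage problem* is to find a smallest cover, or to report that there is none. We work in the real RAM and do not assume general position.

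### Previous results

Har-Peled and Lee [3] solved the problem in $O(n^5)$ time, and Pedersen and Wang [11] in $O(n^4\log n)$ time. Liu and Wang [7] improved this to $n^{10/3}2^{O(\log^*n)}$ and then to $O(n^3\log n)$. The best previous bound is the main theorem of Wang and Xue [13]: deterministic time
$$O(n^{4/3}\log^{5/3}n\,\log^{O(1)}\log n).$$
Liu and Wang [8] later solved the related hitting set problem in $O(n\log n)$ time, and asked whether their techniques could be used for coverage. We know of no later improvement or simplification of the Wang–Xue theorem.

The bottleneck in [13] is deciding whether two halfplanes cover $P$. For this, Wang and Xue modify the discrete 2-center algorithm of Agarwal, Sharir and Welzl [1]. They associate convex regions in the dual plane with the halfplanes, and invoke a theorem that the boundaries of these regions cross pairwise at most twice. They then build the union of the regions implicitly, using divide and conquer, plane sweeps, and a canonical-subset data structure of Wang [12].

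### Results

A *wedge query* takes $f,g\in H$, possibly equal, and returns $|P\cap f\cap g|$.

**Theorem 1.** *Halfplane coverage can be solved deterministically with at most $5n$ wedge queries and $O(n\log n)$ additional time. If $H$ does not cover the whole plane, no queries are needed.*

**Corollary 2.** *Halfplane coverage can be solved deterministically in $O(n^{4/3}\log^{3/2}n)$ time.*

Since $3/2<5/3$, Corollary 2 implies the Wang–Xue theorem. Theorem 1 also contains their $O(n\log n)$ bound for lower halfplanes, because finitely many lower halfplanes never cover the plane. We do not treat their separate results on star-shaped polygons, kernels and lower bounds.

Three things are new.

1. **Covers of size two (Section 2).** Two candidate partners for a halfplane $b$ can be compared by a query that does not depend on $b$. A running-maximum scan therefore leaves just two candidates for each $b$. This replaces the whole use of [1] and [12].
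2. **Halfplanes that do not cover the plane (Section 3).** The idea of isolating this case and reducing it to a covering problem with $O(n)$ circular arcs is due to Wang and Xue. We choose the arcs differently, so that one inequality replaces their geometric case analysis. We also avoid ray shooting.
3. **Deterministic $O(n^{4/3})$ time (Section 5).** This is an addendum and is not needed for Corollary 2.

### Tools

Write each halfplane as $h=\{x:\langle u_h,x\rangle\ge c_h\}$, so that $u_h\neq0$ is its inward normal. Apart from sorting and planar convex hulls, Corollary 2 uses three classical facts.

**(F1) Helly's theorem and linear programming** ([10]; see also [3, Lemma 4.1]). In $O(n\log n)$ time one can find either a point of the plane that lies in no halfplane of $H$, or at most three halfplanes of $H$ that cover the plane.

**(F2) Circle cover** [6]. Given $n$ closed circular arcs that cover a circle, one can find a smallest subfamily that covers it in $O(n\log n)$ time.

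**(F3) Range counting** (Matoušek [9, Theorem 6.2], for intersections of two halfplanes, slightly weakened). Fix $\delta>0$ and let $n\le m\le n^2$. A set of at most $n$ points in the plane can be preprocessed deterministically in $O(n^{1+\delta}+m\log^\delta n)$ time, so that the points in the intersection of two query halfplanes can be counted in $O((n/\sqrt m)\log^2n)$ time.

Wang and Xue also use (F1) and (F2), and their data structure [12] extends the techniques behind (F3). Note that (F3) alone only tests one given pair of halfplanes, and there are quadratically many pairs.

## 2. Covers of size at most two

Call $f$ a *partner* of $b$ if $P\subseteq b\cup f$. Define the *winner* of an ordered pair $(f,g)$ of halfplanes to be $g$ if $g\setminus f$ contains a point of $P$, and $f$ otherwise. Let $\angle(b,f)\in[0,2\pi)$ be the counterclockwise angle from $u_b$ to $u_f$.

**Lemma 3.** *Suppose $\angle(b,f)\le\angle(b,g)\le\pi$. If $f$ or $g$ is a partner of $b$, then so is the winner of $(f,g)$.*

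*Proof.* If $f$ wins, then $P\cap g\subseteq f$ and the claim is clear. So let $g$ win, and take $p\in P\cap(g\setminus f)$. Suppose that $f$ is a partner of $b$ but $g$ is not, and take $q\in P\setminus(b\cup g)$.

Since $f$ is a partner of $b$, we have $p\in b$ and $q\in f$. Thus $b$ and $g$ contain $p$ but not $q$, while $f$ contains $q$ but not $p$. Hence
$$\langle u_b,p-q\rangle>0,\qquad \langle u_f,p-q\rangle<0,\qquad \langle u_g,p-q\rangle>0 .$$
By the outer two inequalities, $u_b$ and $u_g$ do not point in opposite directions. So $\angle(b,g)<\pi$, and $u_f$ is a nonnegative combination of $u_b$ and $u_g$. This contradicts the middle inequality. ∎

The sign pattern excluded here is the familiar "ABA-free" property of halfplanes [4]. A related exchange argument underlies the pruning step in [7].

**Proposition 4.** *With at most $5|H|$ wedge queries and $O(n\log n)$ additional time, one can find a smallest cover or determine that no cover has size at most two.*

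*Proof.* First query $|P\cap h|$ for every $h\in H$. This detects covers of size one. By inclusion–exclusion, a single further query now determines the winner of a given pair, or whether a given pair covers $P$.

Sort $H$ by the polar angle of the normal, breaking ties arbitrarily. Cut it into two lists, with angles in $[0,\pi)$ and in $[\pi,2\pi)$.

Define a *champion* of a nonempty contiguous sublist recursively. A one-element sublist has that element as its champion. For a longer sublist, cut it anywhere into two nonempty parts, take a champion $f$ of the first and a champion $g$ of the second, and take the winner of $(f,g)$. One forward scan and one backward scan of each list give a champion of every nonempty prefix and suffix. This uses at most $2|H|$ queries.

Fix $b\in H$. The halfplanes $f$ with $\angle(b,f)\le\pi$ form a suffix of the list containing $b$, together with a possibly empty prefix of the other list. Both sublists can be located by binary search, and both are sorted by $\angle(b,\cdot)$. By Lemma 3 and induction, if one of them contains a partner of $b$, then its champion is a partner of $b$.

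So we test each $b$ against its at most two champions, using at most $2|H|$ more queries. Any two halfplanes can be named $b$ and $f$ so that $\angle(b,f)\le\pi$. We therefore find a cover of size two if one exists. ∎

## 3. Halfplanes that do not cover the plane

**Proposition 5.** *Given a point of the plane that lies in no halfplane of $H$, halfplane coverage can be solved in $O(n\log n)$ time.*

This section proves the proposition. Take the given point as the origin, so that every $c_h$ is positive. Identify $h$ with the vector $u_h/c_h$. Then $h$ contains $x$ exactly when $\langle h,x\rangle\ge1$.

For $p\in P$, let
$$M(p)=\max_{h\in H}\langle h,p\rangle .$$
If $H$ is empty or some $M(p)<1$, there is no cover. Otherwise choose, breaking ties arbitrarily:

- for each $p\in P$, a halfplane $e_p\in H$ with $\langle e_p,p\rangle=M(p)$;
- for each $h\in H$, a point $a_h\in P$ that maximizes $\langle h,p\rangle/M(p)$ over $p\in P$.

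Order $P$ cyclically by angle around the origin, again breaking ties arbitrarily. An *arc* is a set of cyclically consecutive points of $P$. Let $A(h,p)$ be the maximal arc that contains $p$ and is contained in $h$, with $A(h,p)=\emptyset$ if $p\notin h$. We use the following family of at most $n$ arcs:
$$\mathcal A=\{A(e_p,p):p\in P\}\ \cup\ \{A(h,a_h):h\in H\}.$$

**Lemma 6.** *If $k$ halfplanes of $H$ cover $P$, then at most $k$ arcs of $\mathcal A$ cover $P$.*

*Proof.* Let $h_1,\dots,h_k$ cover $P$. Assign each $p\in P$ to the first $h_i$ that maximizes $\langle h_i,p\rangle$. This halfplane contains $p$. Fix $h=h_i$ and suppose that the set $R$ of points assigned to it is nonempty. It suffices to show that $R$ lies in one arc of $\mathcal A$.

We have $R=P\cap C$, where $C$ is the convex cone defined by
$$\langle h,x\rangle>0,\qquad \langle h,x\rangle>\langle h_j,x\rangle\ \ (j<i),\qquad \langle h,x\rangle\ge\langle h_j,x\rangle\ \ (j>i).$$
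In particular, $R$ is an arc. Put $a=a_h$. If $a\in R$, then $R\subseteq A(h,a_h)$ and we are done.

Suppose $a\notin R$. Since $h$ contains a point of $P$, the choice of $a$ gives $\langle h,a\rangle>0$. For $x\in R\cup\{a\}$, let $x'=x/\langle h,x\rangle$ be the central projection of $x$ onto the boundary line $\ell$ of $h$. The interval $C\cap\ell$ contains the projection of $R$ but not $a'$. So the projection of $R$ lies strictly on one side of $a'$.

Choose $p\in R$ with $p'$ nearest to $a'$, and put $e=e_p$. The definitions of $M$, $a$ and $e$ give, in that order,
$$\langle e,a'\rangle\ \le\ \frac{M(a)}{\langle h,a\rangle}\ \le\ \frac{M(p)}{\langle h,p\rangle}\ =\ \langle e,p'\rangle .$$
So the linear function $\langle e,\cdot\rangle$ is nondecreasing along $\ell$ in the direction from $a'$ to $p'$. Also $\langle e,p'\rangle\ge1$, because $M(p)\ge\langle h,p\rangle$.

Every $q\in R$ therefore satisfies $\langle e,q'\rangle\ge 1$, which gives $\langle e,q\rangle\ge\langle h,q\rangle\ge1$. Thus $e$ contains $R$, and $R\subseteq A(e_p,p)$. ∎

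Conversely, each arc of $\mathcal A$ lies in the halfplane that defines it. So a smallest cover of $P$ by arcs of $\mathcal A$ yields a smallest cover by halfplanes. It remains to compute one in $O(n\log n)$ time.

**Finding $e_p$ and $a_h$.** The vector $e_p$ is extreme in $\operatorname{conv}H$ in direction $p$. The point $a_h$ corresponds to an extreme point of $\operatorname{conv}\{p/M(p):p\in P\}$ in direction $h$. Each is found by one binary search on the relevant hull.

**Finding the arcs.** We use a standard tree of hulls (compare [8]). Write out the cyclic order of $P$ twice and build a balanced binary tree on this list. Store at each node the convex hull of its points. Merging hulls bottom-up takes $O(n\log n)$ time.

All points of a node lie in $h$ exactly when the hull vertex minimizing $\langle h,\cdot\rangle$ does. To find the first point after $p$ that is outside $h$, split the list after the first copy of $p$ into $O(\log n)$ subtrees. Take the first subtree that fails the test, and descend in it to the leftmost failing leaf. If no subtree fails, then $P\subseteq h$. The other end of $A(h,p)$ is found symmetrically. This takes $O(n\log n)$ tests over all arcs.

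Process the pairs $(h,p)$ in angular order of $h$. Then the minimizing vertex of each hull moves at most once around that hull, and a pointer into its sorted edge normals tracks it. The hulls have total size $O(n\log n)$, so all the tests together take $O(n\log n)$ time.

**Covering by arcs.** Represent the $i$-th point of $P$ by the interval $[i,i+1]$ of the circle $\mathbb R/|P|\mathbb Z$. Represent each arc by the union of the intervals of its points. A family of arcs covers $P$ exactly when it covers this circle, so (F2) finds a smallest one. This proves Proposition 5. ∎

## 4. Proof of the main theorem

*Proof of Theorem 1.* Apply (F1). If it returns a point in no halfplane, apply Proposition 5. Otherwise it returns a cover of size at most three, and we apply Proposition 4. This either finds a smallest cover, or shows that the cover we already have is smallest. ∎

*Proof of Corollary 2.* Apply (F3) with $\delta=1/4$ and $m=n^{4/3}\log n$. Preprocessing takes $O(n^{4/3}\log^{5/4}n)$ time. Each of the at most $5n$ queries takes $O(n^{1/3}\log^{3/2}n)$ time. ∎

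This completes the proof of the Wang–Xue theorem.

## 5. Addendum: removing the logarithms

Chan and Zheng [2, Corollary 6.1(b)] give a randomized triangle counting structure with $O(n^{4/3})$ expected preprocessing time and $O(n^{1/3})$ expected query time. With Theorem 1, it immediately gives $O(n^{4/3})$ expected time. For a deterministic bound we use their offline result.

**(F4) Offline halfplane counting** [2]. Given at most $s$ points and at most $s$ halfplanes, one can count the points in each halfplane deterministically in $O(s^{4/3})$ total time.

**Theorem 7.** *Halfplane coverage can be solved deterministically in $O(n^{4/3})$ time.*

*Proof.* We first show that a batch of $q$ wedge queries on at most $q$ points takes $O(q^{4/3})$ time. This reduction is standard (compare [2, Section 6.1]).

Choose coordinates so that no boundary line is vertical, and sort the points by $x$-coordinate. For a query $(f,g)$, the vertical line through the crossing of the two boundaries splits the sorted list into three ranges: left of it, on it, and right of it. If the boundaries are parallel or equal, use a single range. On each range, $f$ and $g$ are nested, or are disjoint, or together contain every point, and their equations tell us which case holds. So it suffices to count the points of each range in $f$ and in $g$ separately.

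Split each range into dyadic blocks, using at most two of each size $s=1,2,4,\dots$, where $s\le q$. For fixed $s$ there are at most $q/s$ blocks, and they receive $O(q)$ halfplane counting requests in total. Divide the requests of each block into as few groups of size at most $s$ as possible. This gives $O(q/s)$ instances of (F4), of total cost $O(qs^{1/3})$. The sum over $s$ is $O(q^{4/3})$.

Consequently, a batch of $q\le n$ wedge queries on all of $P$ takes $O(nq^{1/3})$ time: split $P$ into at most $\lceil n/q\rceil$ groups of at most $q$ points, and add the counts.

It remains to batch the queries of Proposition 4. The initial counts and the final tests form $O(1)$ batches of size at most $n$. For the prefix champions of a list we use the parallel prefix method [5]:

1. In one batch, find the winner of entries $2i-1$ and $2i$, for all $i$.
2. Recurse on the list of winners. This gives champions of all prefixes of even length.
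3. In one more batch, extend these by one entry to get champions of the prefixes of odd length.

Suffixes are handled symmetrically. Altogether, for each $j\ge0$ there are $O(1)$ batches of size at most $n/2^j$. The total time is
$$O\Big(n\log n+\sum_{j\ge0}n\,(n/2^j)^{1/3}\Big)=O(n^{4/3}).\qquad∎$$
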